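\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\FS{\mathbb{FS}}
\def\mA{\mathcal{A}}
\def\mC{\mathcal{C}}
\def\mE{\mathcal{E}}
\def\mG{\mathcal{G}}
\def\mH{\mathcal{H}}
\def\mK{\mathcal{K}}
\def\mL{\mathcal{L}}
\def\mM{\mathcal{M}}
\def\mT{\mathcal{T}}
\def\mX{\mathcal{X}}
\def\mY{\mathcal{Y}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[The optimal field size of MR LRCs with fixed locality]{The optimal field size of maximally recoverable LRCs with fixed locality and many global parities}
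\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The central question about maximally recoverable local reconstruction codes (MR LRCs for short) is how small their field can be. An $(N=nr,r,h,\delta)$-MR LRC over $\F_\ell$ has $n$ local groups of size $r$, $\delta$ local parities in each group, and $h$ global parities. For constant $r$, linearized Reed--Solomon codes give $\ell=O(N^{r-\delta})$ for every $h$, while the published lower bounds are only linear in $N$.

We prove that the exponent $r-\delta$ is optimal. For fixed $r,\delta$ and $\epsilon>0$, every sufficiently long MR LRC of constant rate with at least $(\log N)^{C}$ global parities has $\ell\ge N^{r-\delta-\epsilon}$, where $C$ depends only on $r-\delta$ and $\epsilon$. This holds in every characteristic and already for $\delta=1$. It follows that the field size becomes superpolynomial when the locality grows slowly. The same argument gives the optimal exponent for linear maximum sum-rank distance codes with fixed block length. The proof traps a random projection of the code in a small set of points, and shows that over too small a field this set can be shrunk until it no longer holds the code.
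\end{abstract}

\maketitle

\section{Introduction}
A distributed storage system must repair the frequent failure of one server cheaply, and must also survive the rare failure of many servers. A local reconstruction code (LRC for short) uses two kinds of parity checks for these two tasks. Its $N=nr$ coordinates are split into $n$ groups of size $r$. Every group satisfies $\delta\ge1$ local checks, so that a lost symbol can be rebuilt from $r-\delta$ others. The number $r-\delta$ is called the \emph{locality}. The whole codeword satisfies $h$ further global checks, and the dimension is $k=n(r-\delta)-h$.

Such a code is \emph{maximally recoverable} (MR for short) if it corrects every pattern of $\delta$ erasures per group together with $h$ more erasures anywhere. No code with this layout can correct more. MR LRCs exist over all large fields, but the cost of encoding and decoding grows with the field. The main problem of the subject is to find the least field size $\ell$.

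\subsection{Known results}
MR LRCs were introduced under the name of partial MDS codes in \cite{BHH13} and studied systematically in \cite{GHJY14}. Mart\'inez-Pe\~nas and Kschischang \cite{MK19} used linearized Reed--Solomon codes \cite{Mar18} to obtain
\begin{equation}\label{eq:upper}
\ell\le\left(2\max\{n,r\}\right)^{r-\delta}
\end{equation}
for every $h$. The exponent can be replaced by $\min\{h,r-\delta\}$ \cite{CMST22,GG22}. When $h$ is a constant and $r$ is small, there are other constructions \cite{GHJY14,Mar22,LX21}. In particular, Liu and Xing \cite{LX21} reached $\ell=N^{h-2+1/(h-1)+o(1)}$ through subspace direct sum systems. These improve on \eqref{eq:upper} only when $h$ is small compared with the locality.

Much less is known in the other direction. Gopi, Guruswami and Yekhanin \cite{GGY20} proved that
\begin{equation}\label{eq:ggy}
\ell=\Omega_{\delta,h}\left(N\cdot r^{\min\{\delta,h-2\}}\right)
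\end{equation}
for constant $\delta$ and $2\le h\le n$. For constant $r$ this is linear in $N$, as for ordinary MDS codes. For $\delta=1$ it is at most quadratic. The recent survey \cite{BG26} lists two nontrivial cases in which the optimal field size is known. One is $h=2$. The other has constant $h\le\delta+2$ and $r,r-\delta=\Theta(\sqrt N)$.

\subsection{Our results and comparison}
We show that the exponent in \eqref{eq:upper} cannot be improved once $h$ is moderately large. Fix $r$, $\delta$ and $\epsilon>0$ with $r-\delta\ge2$. By Theorem \ref{thm:main}, there is a constant $C$ such that all sufficiently long MR LRCs with $k=\Omega(N)$ and $h\ge(\log N)^C$ satisfy
\begin{equation}\label{eq:main}
\ell\ge N^{r-\delta-\epsilon}.
\end{equation}
Thus the least field size is $N^{r-\delta+o(1)}$ whenever $h$ exceeds every fixed power of $\log N$. This includes all codes of constant group size, constant rate and constant relative distance. Nothing is assumed about the field, its subfields or the way the linear code is built.

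The theorem also allows $r$ to grow. It then shows that no bound of the form $\ell\le N^{O(1)}$ holds for all MR LRCs, even with one local parity per group. Table I compares the bounds.

\begin{center}
{\footnotesize
Table I\\
Field size of $(N=nr,r,h,\delta)$-MR codes with $k=\Omega(N)$ and $h\ge(\log N)^{\omega(1)}$\\ \smallskip
\begin{tabular}{|c|c|c|c|}\hline\hline
Parameters & Lower bound & Lower bound & Upper bound\\
 & from \cite{GGY20} & in this paper & \cite{MK19}\\ \hline
$r=3$, $\delta=1$ & $\Omega(N)$ & $N^{2-o(1)}$ & $O(N^2)$\\ \hline
$r,\delta$ constant & $\Omega(N)$ & $N^{r-\delta-o(1)}$ & $O(N^{r-\delta})$\\ \hline
$\delta=1$, $r\to\infty$, $r=N^{o(1)}$ & $\Omega(Nr)$ & $N^{\omega(1)}$ & $(2n)^{r-1}$\\ \hline\hline
\end{tabular}}
\end{center}
\smallskip

The second column is \eqref{eq:ggy}, applied after puncturing away all but three global parities. Theorem \ref{thm:msrd} gives the analogue of \eqref{eq:main} for maximum sum-rank distance codes. Our method needs $h$ to grow, and the case $h=O(1)$ studied in \cite{LX21} remains open.

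\subsection{Our idea and techniques}
Write $\rho=r-\delta$. As in \cite{GGY20}, each local group gives a configuration of points in projective space. We use $\binom{\rho+1}2$ of them, arranged like the edges of a simplex, and call this a \emph{frame}. Maximal recoverability says that the frames are in general position.

Suppose that $\ell\le n^{\rho-\epsilon}$. We project the frames from randomly chosen points of the code until the dimension is about $\log n$. We then look for a short list of point sets, called \emph{containers}, one of which almost always holds almost all projected frames. There are three steps.
\begin{itemize}
\item[(1)] There are containers with about $\ell$ points.
\item[(2)] If a container has $n^\alpha$ points, where $1\le\alpha\le\rho-\epsilon$, then at most about $n^{(\alpha-\epsilon/\rho)m}$ linear maps send a given large collection of frames in dimension $m$ into it.
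\item[(3)] The last $m$ or so points from which we project span the kernel of such a map. As there are few kernels, these points lie in smaller containers. By symmetry, so do almost all other points.
\end{itemize}
After a bounded number of rounds the containers have fewer than $n^{1-\Omega(1)}$ points, which is impossible. The exact exponent comes from step (2). There we reveal a linear map piece by piece, and a potential function together with a rigidity property of frames tells us which piece to reveal next.

Several ingredients adapt known ideas. Containers come from \cite{BMS15,ST15} and were applied to plane arcs in \cite{RW22}, although we use no container theorem. Lemma \ref{lem:pin} is the standard pinning argument \cite{Mon08,RT12}. Lemma \ref{lem:secant} is a variant of the lower bound for linear two-query locally decodable codes \cite{GKST06,DS07}. Lemma \ref{lem:dep} combines a random hyperplane, as in \cite{GGY20}, with the notion of a spread measure \cite{FKNP21}. We prove everything that the lower bound needs.

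\subsection{Organization of the paper}
Section 2 collects the definition of MR codes and two tools. In Section 3 we introduce framed direct sum systems and bound their field size. Section 4 applies this bound to MR codes and to sum-rank codes.

\section{Preliminary}
We write $[n]=\{1,\dots,n\}$ and $\F=\F_\ell$, and logarithms have base $2$. A \emph{point} of a vector space $W$ is a one-dimensional subspace, and $\PP(W)$ is the set of points. Linear span is denoted by $\gen{\cdot}$. A list of points in which some point is repeated counts as dependent. If $\mu$ is a measure on $\PP(W)$ and $B'\subseteq B$ are subspaces, then $\mu(B)$ is the mass of the points in $B$, and $\mu(B\setminus B')=\mu(B)-\mu(B')$.

\subsection{Maximally recoverable codes}
We use the notation of \cite{LX21}.
\begin{defn}\label{def:mr}
Let $1\le\delta<r$ and let $R_1,\dots,R_n$ partition $[N]$ into sets of size $r$. A linear code $\mC\subseteq\F_\ell^N$ of dimension $k=n(r-\delta)-h$ is an $(N=nr,r,h,\delta)_\ell$-MR code if
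\begin{itemize}
\item[(i)] every restriction $\mC|_{R_i}$ is an $[r,r-\delta,\delta+1]$ code; and
\item[(ii)] deleting any $\delta$ coordinates from every $R_i$ leaves an $[N-n\delta,k,h+1]$ code.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:zero}
Let $E_i\subseteq R_i$ satisfy $|E_i|\ge\delta$ and $\sum_i(|E_i|-\delta)\le h$. Then no nonzero codeword of an MR code is supported on $\bigcup_iE_i$.
\end{lemma}
\begin{proof}
Delete $\delta$ coordinates of every $E_i$. What remains of the codeword has weight at most $h$, so it is zero. The deletion preserves the dimension, so it is injective on the code.
\end{proof}

The following construction is used only to see that our bound is tight.
\begin{lemma}[{\cite{MK19}, \cite[Theorem 1.3]{GG22}}]\label{lem:upper}
For every prime power $q\ge\max\{n+1,r-1\}$ there is an $(N=nr,r,h,\delta)_\ell$-MR code with $\ell=q^{\min\{h,r-\delta\}}$, where $1\le h<n(r-\delta)$.
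\end{lemma}

\subsection{Exchangeable sequences}
Revealing a few terms of an exchangeable sequence makes the next terms nearly independent.
\begin{lemma}\label{lem:pin}
Let $Z_1,\dots,Z_{sK}$ take values in a finite set $\Omega$, and let $P$ be a further finite random variable. Suppose that the joint law is invariant under permutations of the $Z_i$. Then there is $0\le i\le s(K-1)$ with the following property. Put $\Phi=(P,Z_1,\dots,Z_i)$, and let $\mu_\Phi$ be the law of $Z_{i+1}$ given $\Phi$. The expected total variation distance between $\mu_\Phi^{\otimes s}$ and the law of $(Z_{i+1},\dots,Z_{i+s})$ given $\Phi$ is at most $\sqrt{s\log|\Omega|/K}$.
\end{lemma}
\begin{proof}
The conditional entropies $H_i=H(Z_{i+1}\mid P,Z_1,\dots,Z_i)$ are nonincreasing and lie in $[0,\log|\Omega|]$. Hence $H_i-H_{i+s-1}\le\log|\Omega|/K$ for some $i\in\{0,s,\dots,s(K-1)\}$. The expected relative entropy of the conditional law with respect to $\mu_\Phi^{\otimes s}$ equals $\sum_{a=0}^{s-1}(H_i-H_{i+a})\le s\log|\Omega|/K$. Now apply the inequalities of Pinsker and Jensen.
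\end{proof}

\subsection{Secants through points in general position}
For a set $X$ of points and a point $y$, let $\Gamma_X(y)$ be the set of $z\in X\setminus\{y\}$ such that the line through $y$ and $z$ contains a point of $X$ other than $y$ and $z$.
\begin{lemma}\label{lem:secant}
Let $L\ge1$ be an integer and $|X|\le2^L$. Let $A$ be a set of points in which every subset of size at most $3L$ is independent. Then
\[\sum_{y\in A}|\Gamma_X(y)|\le100L|X|.\]
\end{lemma}
\begin{proof}
The lines through $y$ split $\Gamma_X(y)$ into parts of size at least two. So we can choose at least $|\Gamma_X(y)|/3$ disjoint pairs in $\Gamma_X(y)$, each collinear with $y$. Regard them as edges of color $y$ in a multigraph on $X$. If the lemma fails, there are more than $33L|X|$ edges, and some nonempty subgraph has minimum degree at least $33L$.

Fix a vertex $z_0$ of this subgraph. At least $(32L)^L$ walks of length $L$ start at $z_0$ and use $L$ different colors. A walk is determined by its sequence of colors, so at least $32^L$ color sets occur. At least $16^L$ of these sets belong to walks with a common endpoint $z$.

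In each step, the new point is a combination of the old point and the color, with both coefficients nonzero. Thus each of these sets $T$ gives a vector $v_T\in\gen{z_0,z}$ which is a combination of the points of $T$ with all coefficients nonzero. Choose $T_1,T_2$ so that $\gen{v_{T_1},v_{T_2}}$ contains every $v_T$. Since $T\cup T_1\cup T_2$ is independent, $T\subseteq T_1\cup T_2$. This leaves at most $4^L$ sets, a contradiction.
\end{proof}

\section{Framed direct sum system}
Fix an integer $\rho\ge2$ and put
\[U=\{x\in\F^{\rho+1}:\ x_1+\dots+x_{\rho+1}=0\}.\]
For a nonempty $S\subseteq[\rho+1]$, let $U_S$ consist of the vectors of $U$ supported on $S$. It has dimension $|S|-1$. The vectors $u_{ab}=e_a-e_b$ with $a\ne b$ are called \emph{edges}. A \emph{cycle} is a set $\{u_{a_1a_2},u_{a_2a_3},\dots,u_{a_{\rho+1}a_1}\}$, where $a_1,\dots,a_{\rho+1}$ is an ordering of $[\rho+1]$. A cycle spans $U$, and up to scaling its only linear relation is that its sum is zero.

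A \emph{frame} in $W$ is an injective linear map $Y:U\to W$. Its \emph{points} are the points $\gen{Yu}$ for the edges $u$. We use two immediate facts.
\begin{itemize}
\item[(F1)] For distinct $a,b,c$, the points $\gen{Yu_{ab}}$, $\gen{Yu_{bc}}$, $\gen{Yu_{ac}}$ are distinct and collinear.
\item[(F2)] If a linear map $Y'$ has $Y'u\in\gen{Yu}$ for all $u$ in some cycle, then $Y'$ is a scalar multiple of $Y$.
\end{itemize}

\begin{defn}\label{def:fs}
A framed direct sum system $\FS_\ell(n,m,\rho)$ consists of frames $Y_1,\dots,Y_n$ in an $m$-dimensional space $W$ over $\F_\ell$ such that
\begin{equation}\label{eq:fs}
\dim\sum_{i=1}^nY_i(U_{S_i})=\sum_{i=1}^n(|S_i|-1)
\end{equation}
for all nonempty sets $S_i\subseteq[\rho+1]$ for which the right side is at most $m$.
\end{defn}

\begin{rmk}\label{rmk:basic}
The images $Y_i(U)$ form a subspace direct sum system in the sense of \cite{LX21}, in which any $\lfloor m/\rho\rfloor$ members are independent. Definition \ref{def:fs} also gives the following.
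\begin{itemize}
\item[(a)] Up to $m$ points taken from different frames are independent.
\item[(b)] If $s+\rho t\ge m$, then $s$ points from different frames and the images of $t$ other frames span $W$.
\item[(c)] If $\sum_{i\in I}Y_i(U_{S_i})$ has $\sum_{i\in I}(|S_i|-1)=d\le m-\rho$, then the frames outside $I$ form an $\FS_\ell(n-|I|,m-d,\rho)$ in the quotient by this subspace.
\end{itemize}
\end{rmk}

This section is devoted to the following bound.
\begin{theorem}\label{thm:fs}
For every integer $\rho\ge2$ and every $0<\epsilon<1$ there are $C$ and $n_0$ with the following property. If $n\ge n_0$ and an $\FS_\ell(n,M,\rho)$ exists with $(\log n)^C\le M\le n/2$, then $\ell>n^{\rho-\epsilon}$.
\end{theorem}

Suppose that the theorem fails for some $\rho$ and $\epsilon$. Then there is a sequence of systems $\FS_\ell(n,M,\rho)$ with
\begin{equation}\label{eq:assume}
n\to\infty,\qquad(\log n)^{\omega(1)}\le M\le n/2,\qquad\ell\le n^{\rho-\epsilon}.
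\end{equation}
All asymptotic notation in this section refers to this sequence. A quantity is \emph{polylogarithmic} if it is at most a fixed power of $\log n$. An event holds \emph{with high probability} if its probability is $1-o(1)$. Put
\[j=\lceil4\rho\log n\rceil.\]

List the frames in a uniformly random order, and compose each with an independent uniformly random permutation of the coordinates of $U$. Call the result $Y_1,\dots,Y_n$ and put $y_i=\gen{Y_iu_{12}}$. For $j\le m\le M$, let
\[W_m=W/\gen{y_1,\dots,y_{M-m}}.\]
We identify $W_m$ with $\F^m$ by a rule depending only on $y_1,\dots,y_{M-m}$. The frames $Y_i$ with $i>M-m$ induce a random system $\mY_m$ of at least $n/2$ frames in $\F^m$. Its law is invariant under reordering the frames and under permuting the coordinates in any one frame. We refer to this as \emph{symmetry}.

\subsection{Containers}
A frame is \emph{inside} a set $X$ if all its points belong to $X$.
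\begin{defn}\label{def:adm}
A real number $\alpha$ is admissible if there are nonrandom families $\mX$ of subsets of $\PP(\F^j)$, one for each system in the sequence, such that
\begin{itemize}
\item[(i)] $\log|\mX|$ is polylogarithmic and $\max_{X\in\mX}|X|\le n^{\alpha+o(1)}$; and
\item[(ii)] with high probability, some $X\in\mX$ has all but $o(n)$ frames of $\mY_j$ inside it.
\end{itemize}
\end{defn}
Since $\log|\GL_j(\F)|$ is polylogarithmic, we may always close $\mX$ under $\GL_j(\F)$. So the choice of coordinates on $W_j$ does not matter.

To find a first admissible number, we show that a measure spread over many more than $\ell$ points produces dependencies after few samples.

\begin{lemma}\label{lem:dep}
Let $n$ be large, and let $\mu$ be a probability measure on $\PP(\F^j)$ giving each point mass at most $1/(j^3\ell)$. With probability at least $1/12$, a list of $j^{17}$ independent samples from $\mu$ has a dependent sublist of length at most $j$.
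\end{lemma}
\begin{proof}
All densities and integrals in this proof are taken with respect to powers of $\mu$.

\emph{Step 1: a random circuit.} Let $\lambda$ be a uniformly random linear form on $\F^j$. The events $\lambda(p)=0$ for different points $p$ are pairwise independent. Hence $\ell\mu(\ker\lambda)$ has mean $1$ and variance at most $j^{-3}$. It lies in $[1/2,3/2]$ with probability at least $1/2$. Condition on this event, which forces $\lambda\ne0$. Then draw $j$ independent points from $\mu$ conditioned on $\ker\lambda$. The joint density of any $i$ of them, at a tuple of rank $d$, is at most
\begin{equation}\label{eq:dens}
2(2\ell)^i\ell^{-d}.
\end{equation}

The $j$ points lie in a hyperplane, so they are dependent. They are distinct with probability at least $1-\binom j2\cdot2j^{-3}\ge1/2$. Therefore, for some $3\le c\le j$, they contain a circuit (a minimal dependent set) of size $c$ with probability at least $1/(2j)$. Condition on this, and choose such a circuit and an ordering of it uniformly at random. Let $f$ be the density of the resulting $c$-tuple. It is symmetric. Let $f_i$ be its marginal on $i$ coordinates, and put $D=8j^2$. Summing \eqref{eq:dens} over at most $j^i$ choices of positions and multiplying by $2j$ gives
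\begin{equation}\label{eq:marg}
f_i\le D^i\quad(1\le i<c),\qquad f=f_c\le\ell D^c.
\end{equation}

\emph{Step 2: a long dependent list.} Put $L=\lfloor(j-2)/(c-2)\rfloor$. Then
\[\log\ell\le(j-2)/2\le L(c-2)\le j-2.\]
Draw $z_0$ with density $f_1$. For $i=1,\dots,L$, draw a $(c-2)$-tuple $A_i$ and a point $z_i$ with conditional density $f(z_{i-1},A_i,z_i)/f_1(z_{i-1})$. Since $z_i\in\gen{z_{i-1},A_i}$, the list
\[x=(z_0,A_1,\dots,A_L,z_L)\]
is dependent. Its length $v$ is at most $j$. Every $z_i$ has density $f_1$. So the event $\mE$ that $f_1(z_i)\ge1/(2j)$ for all $0\le i\le L$ has probability at least $1/2$. Let $F$ be the density of the measure $\Pr[x\in\cdot\,,\ \mE]$, and let $F_I$ be its marginal on a nonempty set $I\subseteq[v]$. We claim that
\begin{equation}\label{eq:spread}
F_I\le D^{7|I|}.
\end{equation}

Let $a_i$ be the number of positions of $A_i$ that lie in $I$. Choose $g\in[L]$ with $a_g<c-2$ if possible, and put $g=1$ otherwise. The density of the whole chain is
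\[
\left[f_1(z_0)\prod_{i<g}\frac{f(z_{i-1},A_i,z_i)}{f_1(z_{i-1})}\right]
\frac{f(z_{g-1},A_g,z_g)}{f_1(z_{g-1})f_1(z_g)}
\left[f_1(z_L)\prod_{i>g}\frac{f(z_{i-1},A_i,z_i)}{f_1(z_i)}\right].
\]
We integrate this over $\mE$, keeping the positions in $I$ fixed. First integrate the free positions of $A_g$. By \eqref{eq:marg}, the middle factor becomes at most $(2j)^2D^{a_g+2}\le D^{a_g+3}$, with an extra factor $\ell$ if $a_g=c-2$. In the latter case $|I|\ge L(c-2)$, so $\ell\le2^{|I|}$. Replace the middle factor by this bound.

Next, for $i=g-1,g-2,\dots,1$ in turn, integrate $z_i$ and the free positions of $A_i$. This gives $1$ if $a_i=0$, and at most $2jD^{a_i+1}\le D^{3a_i}$ otherwise. The factor $f_1(z_0)$ integrates to at most $1$ if $z_0$ is free, and is at most $D$ if it is fixed. The right bracket is treated in the same way. The total is at most $2^{|I|}D^{3|I|+3}$, which proves \eqref{eq:spread}.

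\emph{Step 3: the second moment.} Draw $s=jD^7$ independent samples from $\mu$ for each of the $v$ positions. For large $n$, these are at most $j^{17}$ samples in all. Let $T$ be the average of $F$ over the $s^v$ ways of selecting one sample for each position. Then $\E T\ge1/2$. Grouping pairs of selections by the set $I$ on which they agree, we get
\[\E T^2\le1+\sum_{I\ne\emptyset}s^{-|I|}\int F_I^2\le(1+D^7/s)^v<3.\]
Hence $\Pr[T>0]\ge(\E T)^2/\E T^2\ge1/12$. If $T>0$, some selection is dependent.
\end{proof}

\begin{lemma}\label{lem:base}
The number $\rho-\epsilon$ is admissible.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:pin} to the images in $W_j$ of the points $y_i$, $i>M-j$. Take $P$ constant, $s=j^{19}$, and $K$ polylogarithmic and so large that the error is $o(1)$. Put
\[X_\Phi=\{p\in\PP(\F^j):\ \mu_\Phi(p)\ge1/(j^4\ell)\}.\]
Then $|X_\Phi|\le j^4\ell$. As $\Phi$ consists of polylogarithmically many points of $\F^j$, these sets satisfy Definition \ref{def:adm}(i).

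Suppose that the complement of $X_\Phi$ has $\mu_\Phi$-mass at least $1/j$. Then $s$ independent samples from $\mu_\Phi$ include $j^{17}$ from this complement with high probability. Lemma \ref{lem:dep} applies to $\mu_\Phi$ conditioned on the complement. So the $s$ samples have a dependent sublist of length at most $j$ with probability at least $1/13$. The actual points never have one, by Remark \ref{rmk:basic}(a). Hence such values of $\Phi$ have total probability $o(1)$.

By symmetry, each point of each frame not used in $\Phi$ lies in $X_\Phi$ with high probability. Markov's inequality now gives Definition \ref{def:adm}(ii).
\end{proof}

For the rest of the section, fix an admissible $\alpha$ with $1\le\alpha\le\rho-\epsilon$. Let $R=n^{\alpha+o(1)}$ bound the sizes of the corresponding sets, and put
\[Q=j^2R/n=n^{\alpha-1+o(1)}.\]
A \emph{container} is a set $X\subseteq\PP(\F^j)$ with $|X|\le R$ that has at most $Q$ points in every hyperplane. A frame is \emph{good} for $X$ if it is inside $X$ and all its points $p$ satisfy $|\Gamma_X(p)|\le Q$.

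\begin{lemma}\label{lem:clean}
There is a $\GL_j(\F)$-invariant family $\mX$ of containers, with $\log|\mX|$ polylogarithmic, such that with high probability all but $o(n)$ frames of $\mY_j$ are good for a single $X\in\mX$.
\end{lemma}
\begin{proof}
Take a set from the family in Definition \ref{def:adm}. While some hyperplane contains more than $Q$ of its remaining points, delete those points. After at most $R/Q=n/j^2$ rounds we have a container $X$. A hyperplane contains points of fewer than $j$ frames of $\mY_j$, so the deletions affect at most $n/j$ frames.

For a fixed edge $u$, apply Lemma \ref{lem:secant} with $L=\lfloor j/3\rfloor$ to the points $\gen{Yu}$, $Y\in\mY_j$. This is allowed since $R\le n^\rho\le2^L$. It shows that only $O(jR/Q)=O(n/j)$ of these points $p$ have $|\Gamma_X(p)|>Q$. Sum over the edges, and close the family under $\GL_j(\F)$.
\end{proof}

\subsection{Counting linear maps}
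In this subsection $X$ is a fixed container, and all estimates are uniform in $X$. Put
\[\kappa=\rho\alpha-\epsilon,\qquad\theta=\frac{\rho-1}{\rho^2}.\]
From $1\le\alpha\le\rho-\epsilon$ and \eqref{eq:assume} we obtain
\begin{equation}\label{eq:costs}
RQ^\rho\le n^{\kappa+o(1)},\qquad\ell Q^\rho\le n^{\kappa+o(1)},\qquad Q\le n^{\theta\kappa+o(1)},\qquad\ell\le n^\kappa.
\end{equation}
For the third inequality, note that $(\alpha-1)/\theta=\rho\alpha-\frac{\rho}{\rho-1}(\rho-\alpha)\le\kappa$.

We begin with the rigidity property of frames. For a space $\mM$ of linear maps on $U$, write $\mM u=\{Y'u:\ Y'\in\mM\}$.

\begin{lemma}\label{lem:rigid}
Let $\mM$ be a subspace of $\Hom(U,\F^j)$ containing a frame $Y$. Then at least one of the following holds.
\begin{itemize}
\item[{\rm(i)}] Some edge $u$ has $\dim\mM u\ge\rho$.
\item[{\rm(ii)}] Some cycle $\Lambda$ has $\sum_{u\in\Lambda}(\dim\mM u-1)\ge\dim\mM$.
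\item[{\rm(iii)}] For some $c\in[\rho+1]$, every $Y'\in\mM$ with $Y'u_{ac}\in\gen{Yu_{ac}}$ for all $a\ne c$ is a scalar multiple of $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (i) and (ii) fail. Then $\mM u_{12}$ contains $Yu_{12}$ but not all of $Y(U)$. So $Yu_{1c}\notin\mM u_{12}$ for some $c\ne1,2$. Choose a cycle $\Lambda$ containing $u_{1c}$ and $u_{c2}$. Its other edges form a set $\Lambda'$ spanning the hyperplane $U'=\{x\in U:\ x_c=0\}$ of $U$.

Consider the summation map
\[\sigma:\ \bigoplus_{u\in\Lambda}\mM u\longrightarrow\F^j.\]
Its image contains $Y(U)$, and $Y'\mapsto(Y'u)_{u\in\Lambda}$ embeds $\mM$ in its kernel. As (ii) fails, its domain has dimension at most $\dim\mM+\rho$. Hence the image is exactly $Y(U)$, and every element of the kernel comes from $\mM$.

The space $G=\sum_{u\in\Lambda'}\mM u$ therefore lies between $Y(U')$ and $Y(U)$. If $G=Y(U)$, then $\ker\sigma$ has an element with entry $Yu_{1c}$ at $u_{1c}$ and entry $0$ at $u_{c2}$. The corresponding $Y'\in\mM$ has $Y'u_{12}=Yu_{1c}$, contrary to the choice of $c$. Thus $G=Y(U')$, and every element of $\mM$ maps $U'$ into $Y(U')$.

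Now let $Y'\in\mM$ satisfy $Y'u_{ac}=\lambda_aYu_{ac}$ for all $a\ne c$. For distinct $a,b\ne c$ we have $Y'u_{ab}=Y(\lambda_au_{ac}-\lambda_bu_{bc})\in Y(U')$. This forces $\lambda_a=\lambda_b$, so (iii) holds.
\end{proof}

The next lemma gives a way of guessing partial information about a good frame. A guess is measured by the number of dimensions that it removes. For an affine subspace $\mK$, let $\vec\mK$ denote the linear subspace parallel to it.

\begin{lemma}\label{lem:guess}
Fix $\kappa'>\kappa$ and let $n$ be large. Let $\mL$ be a random linear subspace of $\Hom(U,\F^j)$ with $\E\dim\mL\ge1$. For an affine subspace $\mK$ of $\Hom(U,\F^j)$, put
\[d(\mK)=\E_\mL\left[\dim\mL-\dim(\mL\cap\vec\mK)\right].\]
Then there is a random affine subspace $\mK$ such that every good frame $Y$ satisfies
\begin{equation}\label{eq:guess}
\E_\mK\left[\mathbf1_{\{Y\in\mK,\ d(\mK)>0\}}\,n^{\kappa'd(\mK)}\right]\ge1.
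\end{equation}
\end{lemma}
\begin{proof}
Draw a subspace $\mM$ with the law of $\mL$, and form five lists.
\begin{itemize}
\item[(A)] The spaces $\gen{Y'}$ for all good frames $Y'$.
\item[(B)] The single space $\mM$.
\item[(C)] The spaces $\{Y'\in\Hom(U,\F^j):\ Y'u\in p\}$, where $u$ is an edge and $p$ is a point of $X$ in $\mM u$.
\item[(D)] The spaces $\gen{Y'}$ for the good frames $Y'\in\mM$.
\item[(E)] The singletons $\{Y'\}$ for the good frames $Y'\in\mM$ that satisfy Lemma \ref{lem:rigid}(iii).
\end{itemize}
Choose one of the nonempty lists uniformly, and let $\mK$ be a uniformly random member of it.

We first bound the lengths of the lists. By (F2), the space $\gen{Y'}$ is determined by the $\rho+1$ points of $Y'$ on a fixed cycle. By (F1), each of these after the first lies in $\Gamma_X(p)$, where $p$ is its predecessor. So (A) has length at most $RQ^\rho$. If $\dim\mM<j$, then each $\mM u$ lies in a hyperplane and contains at most $Q$ points of $X$. In this case (C), (D) and (E) have lengths at most $O(Q)$, $Q^{\rho+1}$ and $(\rho+1)\ell Q^\rho$. By \eqref{eq:costs}, these four bounds are at most $n^{\kappa x+o(1)}$, where
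\[x=1\ \text{for (A) and (E)},\qquad x=\theta\ \text{for (C)},\qquad x=1-\rho^{-2}\ \text{for (D)}.\]

Fix $\eta>0$ so small that $\kappa'(x-2\eta)>\kappa x$ for these values of $x$. Fix a good frame $Y$. Call a member $\mK$ of a list \emph{useful} if $Y\in\mK$ and $d(\mK)\ge x-2\eta$. For list (B) we require $d(\mK)\ge\eta$ instead, and for (C), (D), (E) we also require $\dim\mM<j$. A useful member contributes $n^{\Omega(1)}$ to the expectation in \eqref{eq:guess} conditioned on $\mM$. It thus suffices to show that a useful member exists with probability at least $\eta$.

Suppose first that $\Pr[Y\in\mL,\ \dim\mL<j]\le\eta$. By Markov's inequality,
\[d(\gen Y)=\E\dim\mL-\Pr[Y\in\mL]\ge(1-1/j)\,\E\dim\mL-\eta\ge1-2\eta.\]
So $\gen Y$ is useful in (A).

Otherwise, let $e<j$ be the least integer with $\Pr[Y\in\mL,\ \dim\mL\le e]>\eta$. With probability greater than $\eta$ we have $Y\in\mM$ and $\dim\mM\le e$. Fix such an $\mM$. By the choice of $e$, we have $\Pr[Y\in\mL,\ \mL\subsetneq\mM]\le\eta$. If $\Pr[\mL\not\subseteq\mM]\ge\eta$, then $d(\mM)\ge\eta$ and $\mM$ is useful in (B). So we may assume that
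\begin{equation}\label{eq:exc}
\Pr[Y\in\mL,\ \mL\ne\mM]\le2\eta.
\end{equation}
For an edge $u$, put $\mK_u=\{Y':\ Y'u\in\gen{Yu}\}$. This is a member of (C), and $\mM\cap\mK_u$ has codimension $\dim\mM u-1$ in $\mM$. We go through the cases of Lemma \ref{lem:rigid}.

\emph{Case} (i). If $\Pr[\mL=\mM]\ge\rho^{-2}$, then $d(\mK_u)\ge(\rho-1)\rho^{-2}=\theta$, and $\mK_u$ is useful in (C). If not, \eqref{eq:exc} gives $d(\gen Y)\ge1-\rho^{-2}-2\eta$, and $\gen Y$ is useful in (D).

\emph{Case} (ii). By (F2), $\bigcap_{u\in\Lambda}\mK_u=\gen Y$. Hence the codimensions of the spaces $\mL\cap\mK_u$ in $\mL$, for $u\in\Lambda$, add up to at least $\dim\mL-1$. They add up to at least $\dim\mL$ if $Y\notin\mL$, and also if $\mL=\mM$. By \eqref{eq:exc}, $\sum_{u\in\Lambda}d(\mK_u)\ge1-2\eta$. As $1/(\rho+1)\ge\theta$, some $\mK_u$ is useful in (C).

\emph{Case} (iii). Here $\{Y\}$ belongs to (E), and $d(\{Y\})=\E\dim\mL\ge1$. So it is useful.
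\end{proof}

\begin{lemma}\label{lem:count}
Let $m\ge j$, $t\le m$ and $w=m\lceil\sqrt j\,\rceil$. Let $V$ have dimension at most $m$. Let $P_1,\dots,P_w:U\to V$ be linear maps such that the images of any $t$ of them span $V$. Let $\Pi$ be the set of $\pi\in\Hom(V,\F^j)$ for which every $\pi P_i$ is a good frame. Then
\[|\Pi|\le n^{\kappa t+o(m)},\]
uniformly in all these data.
\end{lemma}
\begin{proof}
Fix $\kappa'>\kappa$. For real $z\ge0$, let $Z(z)\subseteq[w]$ contain each index independently with probability $1-e^{-z/w}$. For a subspace $\mT\subseteq\Hom(V,\F^j)$ and a set $Z\subseteq[w]$, let $\mT_Z$ consist of the $\pi\in\mT$ with $\pi P_i=0$ for all $i\in Z$. Define
\[\psi_\mT(z)=\E\dim\mT_{Z(z)},\qquad\Psi(\mT)=\min_{z\ge0}\left(z+\psi_\mT(z)\right).\]
The function $\psi_\mT$ is smooth. As $z$ increases, each missing index $i$ joins $Z(z)$ at rate $1/w$. This lowers the dimension by the dimension of $\mT_ZP_i=\{\pi P_i:\ \pi\in\mT_Z\}$. Therefore
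\begin{equation}\label{eq:deriv}
-\psi_\mT'(z)=\frac1w\sum_{i=1}^w\E\dim\left(\mT_{Z(z)}P_i\right).
\end{equation}

We claim that every affine subspace $\mA$ parallel to $\mT$ satisfies
\begin{equation}\label{eq:pot}
|\Pi\cap\mA|\le n^{\kappa'\Psi(\mT)}.
\end{equation}
We use induction on $\dim\mT$. If the minimum defining $\Psi(\mT)$ is attained at $z=0$, then $\Psi(\mT)=\dim\mT$, and \eqref{eq:pot} follows from $\ell\le n^\kappa$. This includes the case $\mT=0$.

Otherwise the minimum is attained at some $z>0$, where $\psi_\mT'(z)=-1$. By \eqref{eq:deriv}, there is an index $i$ for which the random space $\mL=\mT_{Z(z)}P_i$ has $\E\dim\mL\ge1$. Take $\mK$ from Lemma \ref{lem:guess}. The set $\mA^\mK=\{\pi\in\mA:\ \pi P_i\in\mK\}$ is empty or parallel to $\mT^\mK=\{\pi\in\mT:\ \pi P_i\in\vec\mK\}$. By the definition of $d$,
\[\psi_{\mT^\mK}(z)=\psi_\mT(z)-d(\mK),\qquad\text{so}\qquad\Psi(\mT^\mK)\le\Psi(\mT)-d(\mK).\]
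If $d(\mK)>0$, then $\mT^\mK\ne\mT$ and the induction hypothesis applies. Summing \eqref{eq:guess} with $Y=\pi P_i$ over all $\pi\in\Pi\cap\mA$ gives
\[|\Pi\cap\mA|\le\E_\mK\left[\mathbf1_{\{d(\mK)>0\}}\,n^{\kappa'd(\mK)}\,|\Pi\cap\mA^\mK|\right]\le n^{\kappa'\Psi(\mT)}.\]
This proves \eqref{eq:pot}.

Finally take $\mT=\Hom(V,\F^j)$ and $z=t+\eta m$ for a fixed $0<\eta<1$. For large $n$,
\[2m\ge\E|Z(z)|\ge z-z^2/w\ge t+\eta m/2.\]
By the Chernoff bound, $|Z(z)|<t$ has probability $e^{-\Omega(m)}$. If $|Z(z)|\ge t$, then $\mT_{Z(z)}=0$. Hence $\Psi(\mT)\le t+\eta m+jm\,e^{-\Omega(m)}\le t+2\eta m$. Since $\kappa'>\kappa$ and $\eta>0$ were arbitrary and $t\le m$, the lemma follows.
\end{proof}

\subsection{Shrinking the containers}
\begin{lemma}\label{lem:step}
If $\alpha$ is admissible and $1\le\alpha\le\rho-\epsilon$, then $\alpha'=\alpha-\epsilon/(2\rho)$ is admissible.
\end{lemma}
\begin{proof}
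Take $\mX$ from Lemma \ref{lem:clean}. Choose a polylogarithmic integer $m\ge\max\{j^2,\log|\mX|\}$. By \eqref{eq:assume}, $m\le M$ for large $n$. Put $b=m-j$ and $w=m\lceil\sqrt j\,\rceil$.

We work with the system $\mY_m$ in $\F^m$. Let $x_1,\dots,x_b$ be the images of $y_{M-m+1},\dots,y_{M-j}$, and put $B=\gen{x_1,\dots,x_b}$. Thus $W_j=\F^m/B$. Let $P=(P_1,\dots,P_{2w})$ be the last $2w$ frames of $\mY_m$.

\emph{Step 1: there are few choices for $B$.} Given $Y_1,\dots,Y_{M-j}$, the frames in $P$ form a uniformly random subset of the remaining frames. Being good does not depend on the order of the coordinates of $U$. By Lemma \ref{lem:clean} and Markov's inequality, the following holds with high probability.
\begin{itemize}
\item[$(*)$] There are $X\in\mX$ and a surjection $\pi:\F^m\to\F^j$ with kernel $B$ such that $\pi P_i$ is good for $X$ for at least $w$ indices $i$.
\end{itemize}

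Let $B'\subseteq\F^m$ be any subspace of dimension $b-s$, where $0\le s\le b$, and put $t=\lceil(s+j)/\rho\rceil$. If the images of any $t$ frames of $P$ span $\F^m/B'$, let $\mH(P,B')$ be the set of all subspaces $B\supseteq B'$ satisfying $(*)$. Otherwise let it be empty. We apply Lemma \ref{lem:count} to $V=\F^m/B'$, once for each $X$ and each set of $w$ indices. Since $|\mX|\,2^{2w}=n^{o(m)}$ and $j=o(m)$, this gives
\begin{equation}\label{eq:few}
|\mH(P,B')|\le n^{(\alpha-\epsilon/\rho)s+o(m)}.
\end{equation}

Let $\mG$ be the event that $x_1,\dots,x_b$ are linearly independent and that
\[B\in\mH\left(P,\gen{x_i:\ i\notin I}\right)\quad\text{for every }I\subseteq[b].\]
This event depends only on $P$ and $x=(x_1,\dots,x_b)$. By $(*)$ and Remark \ref{rmk:basic}(a),(b), it holds with high probability.

\emph{Step 2: passing to independent samples.} Apply Lemma \ref{lem:pin} with $s=b$ to $P$ and the points $\gen{Yu_{12}}$ of the other frames $Y\in\mY_m$. We obtain a random variable $\Phi$ consisting of $P$ and polylogarithmically many points of $\F^m$. By symmetry, these points may be taken from frames other than those of $x_1,\dots,x_b$. The law of $(\Phi,x)$ is then within total variation distance $o(1)$ of the \emph{product model}, in which the $x_i$ are drawn independently from $\mu_\Phi$ given $\Phi$.

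Put $B_i=\gen{x_a:\ a\ne i}$. Call an index $i$ \emph{light} if $\mu_\Phi(B\setminus B_i)<n^{-\alpha'}$.

\emph{Step 3: few indices are light.} Work in the product model. Fix $\Phi$, a set $I\subseteq[b]$ of size $s$, and linearly independent points $x_i$ for $i\notin I$. Let $B'$ be their span. We bound the probability that $\mG$ holds and all indices in $I$ are light.

Suppose that some outcome $x^*$ has these properties, and let $B^*$ and $B_i^*$ be its spans. If another outcome $x$ has span $B^*$, then $(x_i)_{i\in I}$ and $(x_i^*)_{i\in I}$ give two bases of $B^*/B'$. The determinant of the change of basis has a nonzero term. So there is a permutation $\tau$ of $I$ such that $x_{\tau(i)}$ lies in $B^*$ but not in $B_i^*$, for every $i\in I$. Hence the probability of obtaining the span $B^*$ is at most
\[s!\prod_{i\in I}\mu_\Phi(B^*\setminus B_i^*)\le s!\,n^{-\alpha's}.\]
Every such $B^*$ belongs to $\mH(P,B')$, and $s!\le m^m=n^{o(m)}$. By \eqref{eq:few}, the probability in question is at most $n^{-\epsilon s/(2\rho)+o(m)}$.

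Fix $\eta>0$ and sum over the at most $2^m$ sets $I$ with $|I|\ge\eta b$. The probability that $\mG$ holds and at least $\eta b$ indices are light is $o(1)$. By Step 2, the same is true for the actual points, for which $\mG$ holds with high probability. As $\eta$ was arbitrary, symmetry gives
\begin{equation}\label{eq:light}
\Pr[\text{the index $b$ is light}]=o(1).
\end{equation}

\emph{Step 4: the new sets.} Project the part of $\mu_\Phi$ outside $B_b$ to $\F^m/B_b=W_{j+1}$. Let $X^+$ be the set of points that receive mass at least $n^{-\alpha'}$. Then $|X^+|\le n^{\alpha'}$, and $X^+$ is determined by $\Phi,x_1,\dots,x_{b-1}$. By \eqref{eq:light}, the image of $x_b$ lies in $X^+$ with high probability. By symmetry, the same holds for each point of each frame of $\mY_{j+1}$ that is not used in $\Phi$. So, with high probability, all but $o(n)$ frames of $\mY_{j+1}$ are inside $X^+$.

Remove the image of $x_b$ from $X^+$, and project the rest to $\F^m/B=W_j$. Choose coordinates on this quotient by a rule depending only on $B$. The resulting subset of $\PP(\F^j)$ is determined by $(\Phi,x)$, which is described by polylogarithmically many field elements. The family of all these subsets, closed under $\GL_j(\F)$, shows that $\alpha'$ is admissible.
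\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fs}]
Under \eqref{eq:assume}, Lemma \ref{lem:base} and a bounded number of applications of Lemma \ref{lem:step} give an admissible $\alpha<1$. Then at least $n/2-o(n)$ frames of $\mY_j$ can lie inside a set of $n^{\alpha+o(1)}$ points. But different frames have no point in common, by Remark \ref{rmk:basic}(a). This contradiction proves the theorem.
\end{proof}

\section{Maximally recoverable codes}
\subsection{The optimal field size}
We first extract a framed direct sum system from an MR code.

\begin{lemma}\label{lem:reduce}
Suppose that an $(N=nr,r,h,\delta)_\ell$-MR code of dimension $k$ exists. Let $2\le\rho\le r-\delta$ and $\rho\le M\le h$, and put $\nu=\lfloor k/(r-\delta)\rfloor$. Then an $\FS_\ell(\nu,M,\rho)$ exists.
\end{lemma}
\begin{proof}
Let $\mC$ be the code, and put $\mC_i=\mC|_{R_i}$ and $\rho_0=r-\delta$. The space $W=(\bigoplus_i\mC_i)/\mC$ has dimension $h$. Let $U^0\subseteq\F^{\rho_0+1}$ be the space of vectors with sum zero.

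Fix $T_i\subseteq R_i$ of size $\delta-1$, and identify $R_i\setminus T_i$ with $[\rho_0+1]$. Deleting $T_i$ maps $\mC_i$ isomorphically onto a $[\rho_0+1,\rho_0,2]$ code. After rescaling coordinates, this code is $U^0$. We obtain an isomorphism $U^0\to\mC_i$ which takes vectors supported on $S$ to words supported on $T_i\cup S$. Let $Y_i:U^0\to W$ be the induced map. As $|T_i\cup S|-\delta=|S|-1$, Lemma \ref{lem:zero} shows that these maps satisfy \eqref{eq:fs}, with $U^0$ in place of $U$, whenever the right side is at most $h$.

In the first $\lceil(h-M)/\rho_0\rceil$ groups, choose sets $S_i$ with $\sum_i(|S_i|-1)=h-M$. Pass to the quotient of $W$ by $\sum_iY_i(U^0_{S_i})$, which has dimension $M$. There remain $\lfloor(k+M)/\rho_0\rfloor\ge\nu$ other groups. Restricting $\nu$ of their maps to $U^0_{[\rho+1]}$ gives the system.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $\rho\ge2$ and every $\epsilon>0$ there are constants $C$ and $\nu_0$ with the following property. Suppose that an $(N=nr,r,h,\delta)_\ell$-MR code has dimension $k$ and locality $r-\delta\ge\rho$, and put $\nu=\lfloor k/(r-\delta)\rfloor$. If $\nu\ge\nu_0$ and $h\ge(\log\nu)^C$, then
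\[\ell>\nu^{\rho-\epsilon}.\]
\end{theorem}
\begin{proof}
We may assume that $\epsilon<1$. Take $C\ge1$ from Theorem \ref{thm:fs} and put $M=\lceil(\log\nu)^C\rceil\le h$. For large $\nu$ we have $\rho\le M\le\nu/2$. Now combine Lemma \ref{lem:reduce} with Theorem \ref{thm:fs}.
\end{proof}

For constant $r$ and $k=\Omega(N)$ we have $\nu=\Theta(N)$. So \eqref{eq:main} follows by taking $\rho=r-\delta$ and replacing $\epsilon$ by $\epsilon/2$.

\begin{cor}\label{cor:main}
Let $N\to\infty$ and $h\ge(\log N)^{\omega(1)}$. Let $\ell^*$ be the least $\ell$ for which an $(N=nr,r,h,\delta)_\ell$-MR code exists.
\begin{itemize}
\item[{\rm(i)}] If $r-\delta\ge2$ is fixed, $r\le n$ and $k\ge n^{1-o(1)}$, then $\ell^*=n^{r-\delta+o(1)}$.
\item[{\rm(ii)}] If $r-\delta\to\infty$ and $k/r\ge N^{\Omega(1)}$, then $\ell^*=N^{\omega(1)}$.
\end{itemize}
\end{cor}
\begin{proof}
(i) Here $\nu=n^{1-o(1)}$. Theorem \ref{thm:main} with $\rho=r-\delta$ and arbitrarily small $\epsilon$ gives the lower bound. Lemma \ref{lem:upper} with a prime $q\in(n,2n]$ gives the upper bound.

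(ii) Here $\nu\ge N^{\Omega(1)}$. For every fixed $\rho$, Theorem \ref{thm:main} gives $\ell^*>\nu^{\rho-1}$ when $N$ is large.
\end{proof}

\subsection{Maximum sum-rank distance codes}
Let $\F_q$ be a subfield of $\F_\ell$. The \emph{sum-rank weight} of $(c_1,\dots,c_n)\in(\F_\ell^\rho)^n$ is the sum over $i$ of the dimension of the $\F_q$-span of the entries of $c_i$. An $\F_\ell$-linear code of dimension $k$ in this space is \emph{maximum sum-rank distance} (MSRD for short) if all its nonzero words have weight greater than $h=n\rho-k$. Linearized Reed--Solomon codes are MSRD, and exist with $\ell=q^\rho$ for every $k$ and every prime power $q>n$ \cite{Mar18}. Their field size $O(n^\rho)$ also has the optimal exponent, whatever the base field.

\begin{theorem}\label{thm:msrd}
For every integer $\rho\ge2$ and every $\epsilon>0$ there is a constant $C$ such that the following holds for large $n$. If a linear MSRD code in $(\F_\ell^\rho)^n$ has $\min\{k,h\}\ge(\log n)^C$, then $\ell\ge n^{\rho-\epsilon}$.
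\end{theorem}
\begin{proof}
Identify $U$ with $\F_\ell^\rho$ by dropping the last coordinate. Every $U_S$ and its orthogonal complement then have bases over $\F_q$. The entries of a vector in a $d$-dimensional subspace with such a basis span at most $d$ dimensions over $\F_q$.

Let $(H_1|\cdots|H_n)$ be a parity-check matrix. If $\sum_i(|S_i|-1)\le h$, a codeword with $c_i\in U_{S_i}$ for all $i$ has weight at most $h$, so it is zero. Thus the $H_i$ form an $\FS_\ell(n,h,\rho)$.

Let $(G_1|\cdots|G_n)$ be a generator matrix. Suppose that $\sum_i(|S_i|-1)=k$ and $\sum_iG_i(U_{S_i})\ne\F_\ell^k$. Then some nonzero codeword has $c_i\in U_{S_i}^\perp$ for all $i$. Its weight is at most $n\rho-k=h$, which is impossible. Smaller choices of the $S_i$ can be enlarged to this case. Thus the $G_i$ form an $\FS_\ell(n,k,\rho)$.

We may assume that $\epsilon<1$. Take $C\ge1$ from Theorem \ref{thm:fs} with $\epsilon/2$ in place of $\epsilon$. One of our two systems has dimension at most $n\rho/2$. By Remark \ref{rmk:basic}(c), it yields an $\FS_\ell(\lfloor n/2\rfloor,\lceil(\log n)^C\rceil,\rho)$. Hence $\ell>\lfloor n/2\rfloor^{\rho-\epsilon/2}\ge n^{\rho-\epsilon}$ for large $n$.
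\end{proof}

\end{document}
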